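\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate,1]{label=\textup{(\alph*)},ref=(\alph*),leftmargin=2.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\OMC}{OMC}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\flr}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Gardner's inequality with two contrasts]{Why the contrasts multiply:\\
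a Cauchy--Schwarz proof of Gardner's inequality\\ with two contrasts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gardner's inequality $|\varphi(X)|\le\varphi(|X|)$ singles out the traces among the positive functionals.
Abed, Nikolaeva and Novikov showed that for $\varphi=\Tr(\rho\,\cdot\,)$ it fails by at most the factor
$(1-\delta^2\delta'^2)^{-1/2}$, where $\delta$ and $\delta'$ are the Michelson contrasts of $\rho$ and $|X|$,
and they found the best factor in every dimension. We give a simpler proof of their theorem. The bound
follows from one application of the Cauchy--Schwarz inequality, with no reduction to special spectra or to
$2\times2$ blocks. The same estimate settles the odd dimensions, where it yields the constant in closed
form. It also proves the bound in finite von Neumann algebras, with noncentralities in place of contrasts.
\end{abstract}

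\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The question}
By a theorem of Gardner~\cite{Gar79}, the positive functionals that satisfy $|\varphi(X)|\le\varphi(|X|)$ for
every $X$ are exactly the traces. On $M_n=M_n(\C)$ write $\varphi=\Tr(\rho\,\cdot\,)$ with $\rho\ge0$. The
inequality is true as soon as one of $\rho$ and $|X|$ is a scalar, so its failure should be controlled by the
distances of both matrices from the scalars. For a nonzero $B\ge0$ such a distance is the \emph{Michelson
contrast}~\cite{ANN24}
\[
  \OMC(B)=\frac{\lambda_{\max}(B)-\lambda_{\min}(B)}{\lambda_{\max}(B)+\lambda_{\min}(B)}\in[0,1].
\]
Abed, Nikolaeva and Novikov~\cite[Theorem~A and Theorem~6.1]{ANN26} determined the largest failure for given
$\delta=\OMC(\rho)$ and $\delta'=\OMC(|X|)$. In even dimension only the product $\delta\delta'$ enters. In
their proof this product emerges from a computation on $\C^2$, reached after two reductions. Can it be seen
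directly?

\subsection{Gardner's inequality with two contrasts}
Throughout, $\delta,\delta'\in[0,1]$ and $d=\delta\delta'<1$. For $n\ge2$ put
\begin{equation}\label{eq:const}
  \mu_n=\begin{cases}0,&n\text{ even},\\[2pt] \dfrac{(1-\delta)(1-\delta')}{n-1},&n\text{ odd},\end{cases}
  \qquad u_n=\sqrt{(1+\mu_n)^2-d^2}-\mu_n,\qquad c_n=\frac1{u_n}.
\end{equation}
The following statement contains the theorem of~\cite{ANN26}, whose violation envelope $V_n(\delta,\delta')$
is $c_n-1$.

\begin{thmA}
Let $n\ge2$. Let $\varphi=\Tr(\rho\,\cdot\,)$, where $\rho\ge0$ in $M_n$ has contrast $\delta$, and let the
moduli of $X,Y\in M_n$ have contrast $\delta'$.
\begin{enumerate}
\item\label{A:a} $|\varphi(X)|\le(1-\delta^2\delta'^2)^{-1/2}\,\varphi(|X|)$.
\item\label{A:b} The maximum of $|\varphi(X)|/\varphi(|X|)$ over all such $\rho$ and $X$ exists and equals $c_n$.
For even $n$ this is $(1-\delta^2\delta'^2)^{-1/2}$. For $n=2k+1$ it is
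\begin{equation}\label{eq:odd}
  c_n=\max_{0\le\gamma\le1}\frac{k\sqrt{(\ell+\ell')^2+\gamma pq}+\ell\ell'}{k(\ell+\ell'+\gamma p)+\ell\ell'},
\end{equation}
where $\ell=\frac{1-\delta}{1+\delta}$, $\ell'=\frac{1-\delta'}{1+\delta'}$, $p=(1-\ell)(1-\ell')$ and
$q=(1+\ell)(1+\ell')$. The odd value is strictly below the even one if $0<\delta,\delta'<1$, coincides with it
otherwise, and converges to it as $n\to\infty$.
\item\label{A:c} The same $c_n$ is the best constant, and is attained, in
\[
  \varphi(|X+Y|)\le c_n\bigl(\varphi(|X|)+\varphi(|Y|)\bigr)\qquad\text{and}\qquad
  \varphi(X+X^*)\le2c_n\,\varphi(|X|).
\]
\end{enumerate}
\end{thmA}

The proof rests on one observation. Let $r$ and $t$ be eigenvalues of $\rho$ and $|X|$, and let $r_0$ and $t_0$
be the harmonic means of the extreme eigenvalues of these matrices. Then $|r-r_0|\le\delta r$ and
$|t-t_0|\le\delta't$. Hence
\[
  rt-(r-r_0)(t-t_0)=t_0r+r_0t-r_0t_0
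\]
approximates $rt$ with relative error at most $\delta\delta'$. The approximation is a function of $r$ plus a
function of $t$, and a weight of this form gives all unitary matrices the same weighted Hilbert--Schmidt norm.
The Cauchy--Schwarz inequality with this weight therefore eliminates the polar factor of $X$ and
gives~\ref{A:a}.

\subsection{What is new and what is classical}
The theorem is due to Abed, Nikolaeva and Novikov; the contribution of this paper is the proof, and
specifically Lemma~\ref{lem:key}. The proof in~\cite{ANN26} passes by convexity to matrices with two eigenvalues,
decomposes these by Halmos' theorem on two projections, computes the trace norm on each $2\times2$ block and
maximises over the angle of the block. For odd $n$ it then optimises over the number of blocks and over their
angles. The upper bound~\ref{A:a} now needs none of these steps. For odd $n$ we keep the convexity step
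of~\cite{ANN26}, and one more use of Lemma~\ref{lem:key} replaces the others. The extremal matrices are those
of~\cite[Remark~6.2]{ANN26}; we verify them in full.

Three further facts come with the argument. The first is the closed form~\eqref{eq:const} of the
maximum~\eqref{eq:odd}. The second is the sharpness in~\ref{A:c}, for which~\cite{ANN26} has the upper bound
$(1-d^2)^{-1/2}$ and numerical evidence. The third is the validity of~\ref{A:a} in finite von Neumann algebras,
which was asked for in~\cite[Sect.~11.2, Problem~(9)]{ANN26}. We do not revisit the catalogue of other trace
characterisations in that paper.

\subsection{Organisation}
Section~\ref{sec:related} describes the earlier work. Section~\ref{sec:setting} contains the normalisation and
the basic estimate, and Section~\ref{sec:proof} the proof of Theorem~A. Section~\ref{sec:beyond}, which that
proof does not use, applies the method to direct sums and to finite von Neumann algebras.

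\section{Related work}\label{sec:related}

\paragraph{Reverse inequalities.} When $\delta'=1$, part~\ref{A:a} amounts to the inequality
$\|T\rho\|_1\le(1-\delta^2)^{-1/2}\Tr(T\rho)$ for all $T\ge0$, which is due to Bourin~\cite[Cor.~1.4]{Bou06}.
He decomposes $T$ into rank-one terms and applies to each a Kantorovich inequality~\cite{Kan48,GR59}. A
rank-one term has contrast $1$, so this route cannot detect $\delta'$. Our scalar estimate is of Kantorovich type
too, but it is applied to pairs of eigenvalues. The only earlier proof for general $\delta'$ that we know is
the one in~\cite{ANN26}.

\paragraph{Doubly stochastic matrices.} Expanding a trace in the eigenbases of two matrices, and using that the
squared moduli of the entries of a unitary form a doubly stochastic matrix, is a standard device. It underlies
the Hoffman--Wielandt theorem~\cite{HW53} and the Nussbaum--Szko{\l}a distributions~\cite{NS09}. Testing such a
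matrix against weights $f(i)+g(j)$ is familiar from duality for the transport problem.

\paragraph{Two projections.} Halmos~\cite{Hal69} gave the normal form of a pair of projections. Avron, Seiler and
Simon~\cite{ASS94} showed how anticommutation relations can take its place in trace computations, and we
borrow this idea in Proposition~\ref{prop:defect}. No result quoted in this section is used in the proofs.

\section{Setting and tools}\label{sec:setting}

\subsection{Normalisation}
Write $X=UT$ with $U$ unitary and $T=|X|$. Then $\varphi(X)=\Tr(\rho UT)$, $\varphi(|X|)=\Tr(T\rho)$ and
\begin{equation}\label{eq:dual}
  \max_{U\text{ unitary}}|\Tr(\rho UT)|=\|T\rho\|_1 ,
\end{equation}
where $\|\cdot\|_1$ is the trace norm. Gardner's quotient does not change when $\rho$ and $T$ are divided by the
midpoints of their spectra. So we may assume that
\begin{equation}\label{eq:adm}
  1-\delta\le\rho\le1+\delta,\qquad 1-\delta'\le T\le1+\delta' .
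\end{equation}
We call any pair satisfying~\eqref{eq:adm} \emph{admissible}, whether or not the end points are eigenvalues.
Put
\[
  r_0=1-\delta^2,\qquad t_0=1-\delta'^2,\qquad m=(1-\delta)(1-\delta').
\]
For $1-\delta\le r\le1+\delta$ we have $(1-\delta)r\le r_0\le(1+\delta)r$, and likewise for $t_0$. Thus
\begin{equation}\label{eq:scalar}
  |r-r_0|\le\delta r,\qquad |t-t_0|\le\delta't\qquad
  \text{for }r\in[1-\delta,1+\delta],\ t\in[1-\delta',1+\delta'].
\end{equation}
A \emph{symmetry} is a self-adjoint unitary, $\pm1$ included.

\subsection{The basic estimate}

\begin{lemma}\label{lem:key}
For an admissible pair $(\rho,T)$ let $\alpha=\Tr(\rho T)$ and $\beta=\Tr\bigl((\rho-r_0)(T-t_0)\bigr)$. Then
\[
  (1-d^2)\,\|T\rho\|_1^2\le\alpha^2-\beta^2 .
\]
\end{lemma}

\begin{proof}
Choose orthonormal bases with $\rho e_i=r_ie_i$ and $Tf_j=t_jf_j$. For a unitary $U$ put
\[
  x_{ij}=e_i^*Uf_j,\qquad y_{ij}=e_i^*f_j,\qquad a_{ij}=r_it_j,\qquad b_{ij}=(r_i-r_0)(t_j-t_0),
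\]
so that $\Tr(\rho UT)=\sum a_{ij}x_{ij}\overline{y_{ij}}$, $\alpha=\sum a_{ij}|y_{ij}|^2$ and
$\beta=\sum b_{ij}|y_{ij}|^2$. By~\eqref{eq:scalar}, $|b_{ij}|\le d\,a_{ij}$. Hence $a_{ij}\pm b_{ij}\ge0$ and
$(1-d^2)a_{ij}^2\le(a_{ij}-b_{ij})(a_{ij}+b_{ij})$, and the Cauchy--Schwarz inequality gives
\[
  (1-d^2)\,|\Tr(\rho UT)|^2\le\Bigl(\sum_{i,j}(a_{ij}-b_{ij})|x_{ij}|^2\Bigr)
  \Bigl(\sum_{i,j}(a_{ij}+b_{ij})|y_{ij}|^2\Bigr).
\]
Now $a_{ij}-b_{ij}=t_0r_i+r_0t_j-r_0t_0$, and all rows and columns of $(x_{ij})$ and of $(y_{ij})$ are unit
vectors. So the first factor is unchanged when $x$ is replaced by $y$, and the right-hand side equals
$(\alpha-\beta)(\alpha+\beta)$. Maximise over $U$.
\end{proof}

\section{Gardner's inequality with two contrasts}\label{sec:proof}

\subsection{The upper bound}
Dropping $\beta^2$ in Lemma~\ref{lem:key} and using~\eqref{eq:dual} proves Theorem~A\ref{A:a}. This is the upper
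bound in~\ref{A:b} for even $n$. For odd $n$ we keep $\beta$.

\begin{proposition}\label{prop:defect}
Let $n=2k+\varepsilon\ge1$ with $\varepsilon\in\{0,1\}$, and let $\sqrt{1-d^2}\le u\le1$. Every admissible pair in
$M_n$ satisfies
\begin{equation}\label{eq:defect}
  u\,\|T\rho\|_1-\Tr(T\rho)\le k(u^2-1+d^2)-\varepsilon(1-u)m .
\end{equation}
\end{proposition}

\begin{proof}
Write $\rho=1+\delta S$ and $T=1+\delta'S'$ with self-adjoint contractions $S,S'$. The left-hand side is convex
in $S$ and in $S'$ separately. A self-adjoint contraction is a convex combination of symmetries, since its list
of eigenvalues lies in the cube $[-1,1]^n$. So we may assume that $S$ and $S'$ are symmetries.

The skew-adjoint matrix $C=SS'-S'S$ anticommutes with $S$ and with $S'$. Hence $H_0=\ker C$ and $H_1=H_0^\perp$
are invariant under both, and the left-hand side of~\eqref{eq:defect} is the sum of its values on $H_0$ and
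$H_1$. On $H_1$ the operator $C$ is invertible and conjugates $S,S'$ to $-S,-S'$. Both symmetries therefore have
trace zero there, and $\dim H_1=2j$ with $j\le k$.

On $H_0$, which has dimension at least $\varepsilon$, the matrices $\rho$ and $T$ commute and $T\rho\ge m$. Its
contribution is $-(1-u)\Tr(T\rho|_{H_0})\le-\varepsilon(1-u)m$.

If $j=0$ we are done, because $u^2-1+d^2\ge0$. Otherwise restrict $\rho$ and $T$ to $H_1$. There
$\Tr\rho=\Tr T=2j$, so
\[
  \alpha-\beta=\Tr(t_0\rho+r_0T-r_0t_0)=2j(t_0+r_0-r_0t_0)=2j(1-d^2),
\]
and Lemma~\ref{lem:key} reads $\|T\rho\|_1^2\le4j\bigl(\alpha-j(1-d^2)\bigr)$. Consequently
\[
  u\,\|T\rho\|_1-\alpha\le ju^2+\frac{\|T\rho\|_1^2}{4j}-\alpha\le j(u^2-1+d^2)\le k(u^2-1+d^2).\qedhere
\]
\end{proof}

For the rest of this section let $n=2k+\varepsilon\ge2$. By~\eqref{eq:const} we have $0<u_n\le1$,
$2k\mu_n=\varepsilon m$ and
\begin{equation}\label{eq:root}
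  u_n^2-1+d^2=2\mu_n(1-u_n)\ge0 .
\end{equation}
So $u=u_n$ is allowed in Proposition~\ref{prop:defect}, and it makes the right-hand side of~\eqref{eq:defect}
zero. With~\eqref{eq:dual} this gives
\begin{equation}\label{eq:upper}
  |\varphi(X)|\le c_n\,\varphi(|X|).
\end{equation}

\subsection{The extremal matrices}\label{ssec:example}
Let $R_\theta$ denote the rotation of the plane by $\theta$. Given $s\in[1-d,1+d]$, choose real $\vartheta,\theta$
with $1+de^{i\vartheta}=se^{i\theta}$. With the reflections $S=\diag(1,-1)$ and $S'=R_\vartheta S$ put
\[
  \rho_0=1+\delta S,\qquad T_0=1+\delta'S',\qquad X_0=R_{-\theta}T_0 .
\]
Then $|X_0|=T_0$ and
\[
  T_0\rho_0=1+dR_\vartheta+\delta S+\delta'S'=sR_\theta+\delta S+\delta'S' .
\]
A rotation times a reflection is a reflection and has trace zero. Therefore
\begin{equation}\label{eq:example}
  \Tr(\rho_0X_0)=2s,\qquad \Tr(\rho_0|X_0|)=2+2d\cos\vartheta=s^2+1-d^2 .
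\end{equation}
In $M_n$ let $\rho$ and $X$ be the direct sums of $k$ copies of $\rho_0$ and $X_0$, followed for odd $n$ by the
$1\times1$ blocks $1-\delta$ and $1-\delta'$. The contrasts of $\rho$ and $|X|$ are exactly $\delta$ and
$\delta'$, and
\begin{equation}\label{eq:Q}
  \frac{\varphi(X)}{\varphi(|X|)}=Q(s):=\frac{2ks+\varepsilon m}{k(s^2+1-d^2)+\varepsilon m}
  =\frac{2(s+\mu_n)}{s^2+1-d^2+2\mu_n}.
\end{equation}

\begin{proof}[Proof of Theorem~A\ref{A:b} and~\ref{A:c}]
\ref{A:b} By~\eqref{eq:root}, $u_n\in[\sqrt{1-d^2},1]\subset[1-d,1+d]$, and at $s=u_n$ the last denominator
in~\eqref{eq:Q} is $2u_n(u_n+\mu_n)$. So $Q(u_n)=c_n$, and~\eqref{eq:upper} is attained. In particular
$c_n=\max\{Q(s):1-d\le s\le1+d\}$.

This maximum is~\eqref{eq:odd} in another variable. Indeed, multiplication by $(1+\delta)(1+\delta')$ turns
$\ell+\ell'$, $p$, $q$, $\ell\ell'$ into $2(1-d)$, $4d$, $4$, $m$. The quotient in~\eqref{eq:odd} thereby becomes
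$Q(s)$ with $s^2=(1-d)^2+4\gamma d$, and $s$ runs over $[1-d,1+d]$ as $\gamma$ runs over $[0,1]$. By
\eqref{eq:root}, $u_n>\sqrt{1-d^2}$ exactly when $\mu_n>0$ and $u_n<1$; for odd $n$ this means
$0<\delta,\delta'<1$. Finally $\mu_n\to0$, which gives the limit.

\ref{A:c} Write $|X+Y|=W(X+Y)$ with $W$ unitary. Since $|WX|=|X|$ and $|WY|=|Y|$, the first inequality follows
from~\eqref{eq:upper} applied to $WX$ and $WY$. The second follows from $\varphi(X+X^*)=2\re\varphi(X)$.

For equality take the matrices $\rho,X$ above with $s=u_n$. Then $\varphi(X)=c_n\varphi(|X|)$, so the second
inequality is an equality. Let $D=\diag(1,-1,1,-1,\dots)$ and $Y=DXD$. As $D$ commutes with $\rho$ and
$|Y|=D|X|D$, we have $\varphi(Y)=\varphi(X)$ and $\varphi(|Y|)=\varphi(|X|)$, and $|Y|$ has contrast $\delta'$.
Both $X+Y$ and $\rho$ are diagonal, whence
\[
  \varphi(|X+Y|)\ge|\varphi(X+Y)|=2\varphi(X)=c_n\bigl(\varphi(|X|)+\varphi(|Y|)\bigr).\qedhere
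\]
\end{proof}

\section{Direct sums and finite von Neumann algebras}\label{sec:beyond}

\subsection{The unnormalised violation}
The other end point $u=1$ of Proposition~\ref{prop:defect} recovers the first assertion
of~\cite[Theorem~C]{ANN26}.

\begin{corollary}\label{cor:unnorm}
Let $\cM=\bigoplus_iM_{n_i}(\mathbb K)$ be a finite direct sum, with $\mathbb K=\R$ or $\C$ and
$\nu=\sum_i\lfloor n_i/2\rfloor\ge1$. Over all $\rho\ge0$ and $X$ in $\cM$ of norm one with $\OMC(\rho)=\delta$ and
$\OMC(|X|)=\delta'$,
\[
  \max\bigl(|\Tr(\rho X)|-\Tr(\rho|X|)\bigr)=\frac{\nu\,\delta^2\delta'^2}{(1+\delta)(1+\delta')}.
\]
\end{corollary}

\begin{proof}
Multiply $\rho$ by $1+\delta$ and $X$ by $1+\delta'$; the claimed maximum becomes $\nu d^2$. The pair $(\rho,|X|)$
is now admissible in each summand. By~\eqref{eq:dual} and~\eqref{eq:defect} with $u=1$, the $i$th summand
contributes at most $\lfloor n_i/2\rfloor d^2$. For equality use $\nu$ copies of the real pair $(\rho_0,X_0)$ with
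$s=1$, each contributing $d^2$ by~\eqref{eq:example}, and put $\rho=X=1$ on the remaining coordinates.
\end{proof}

\subsection{Noncentrality}
The proof of Lemma~\ref{lem:key} uses the eigenbases only to treat left multiplication by $\rho$ and right
multiplication by $T$ as commuting scalars. This can be done in any finite von Neumann algebra.

\begin{theorem}\label{thm:vn}
Let $\cM$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $\rho,X\in\cM$, and suppose
that there are central elements $z,z'\ge0$ with
\[
  (1-\delta)z\le\rho\le(1+\delta)z,\qquad (1-\delta')z'\le|X|\le(1+\delta')z' .
\]
Then $|\tau(\rho X)|\le(1-\delta^2\delta'^2)^{-1/2}\,\tau(\rho|X|)$.
\end{theorem}

\begin{proof}
As $\cM$ is finite, $X=UT$ with $U\in\cM$ unitary and $T=|X|$. On $L^2(\cM,\tau)$, with
$\langle x,y\rangle=\tau(y^*x)$, let $Lh=\rho h$ and $Rh=hT$, and let $z,z'$ act by multiplication. These four
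positive operators commute, so they may be regarded as continuous functions on a compact space. Put
\[
  A=LR,\qquad B=(L-r_0z)(R-t_0z').
\]
The homogeneous form of~\eqref{eq:scalar} gives $|B|\le dA$ pointwise, and therefore
\[
  \begin{pmatrix}A-B&\sqrt{1-d^2}\,A\\ \sqrt{1-d^2}\,A&A+B\end{pmatrix}\ge0 .
\]
The Cauchy--Schwarz inequality for this positive operator, at the vectors $(U,0)$ and $(0,1)$, says that
\[
  (1-d^2)\,|\langle AU,1\rangle|^2\le\langle(A-B)U,U\rangle\,\langle(A+B)1,1\rangle .
\]
Since $A-B=t_0z'L+r_0zR-r_0t_0zz'$, the trace property gives
\[
  \langle(A-B)U,U\rangle=\tau(t_0z'\rho+r_0zT-r_0t_0zz')=\langle(A-B)1,1\rangle .
\]
The product above is thus $\langle A1,1\rangle^2-\langle B1,1\rangle^2\le\tau(\rho T)^2$, while
$\langle AU,1\rangle=\tau(\rho X)$.
\end{proof}

\begin{remark}
For a positive invertible $P\in\cM$ let $\ceil P$ be its least central majorant and $\flr P$ its greatest central
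minorant. The noncentrality of~\cite{ANN26} can be written as
$\NC(P)=\|(\ceil P-\flr P)(\ceil P+\flr P)^{-1}\|$. With $z=\frac12(\ceil P+\flr P)$ we have
$(1-\NC(P))z\le P\le(1+\NC(P))z$. So for invertible $\rho\ge0$ and $X$, Theorem~\ref{thm:vn} gives
\[
  |\tau(\rho X)|\le\bigl(1-\NC(\rho)^2\,\NC(|X|)^2\bigr)^{-1/2}\,\tau(\rho|X|).
\]
The example in $M_2$ shows that no smaller function of the two noncentralities works in all finite algebras. For
arbitrary $X$ one may take $\delta'=1$ and $z'=\|X\|$, which recovers the upper bound
of~\cite[Theorem~5.1]{ANN26}.
\end{remark}

\section{Conclusions and open problems}

The product $\delta\delta'$ in Theorem~A is a relative error: it bounds how far the products of eigenvalues of
$\rho$ and $|X|$ are from a weight that is blind to unitaries. This accounts for the even-dimensional constant
and for its persistence in finite von Neumann algebras. The dimension enters only through the kernel of a
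commutator of two symmetries, which cannot be trivial when $n$ is odd. It would be interesting to know whether a
similar choice of weight gives the two-contrast constant of the extended Young inequality, for which a value is
conjectured in~\cite[Sect.~11.1]{ANN26}.

\begin{thebibliography}{99}

\bibitem{ANN24}
S.~A. Abed, I.~Nikolaeva and A.~Novikov, \emph{Generalisation of Michelson contrast for operators and its
properties}, Lobachevskii J. Math. \textbf{45} (2024).

\bibitem{ANN26}
S.~A. Abed, I.~Nikolaeva and A.~Novikov, \emph{How characterisations of traces and central elements fail: sharp
violation constants via Michelson contrast and noncentrality}, arXiv:2610.34388 (2026).

\bibitem{ASS94}
J.~Avron, R.~Seiler and B.~Simon, \emph{The index of a pair of projections}, J. Funct. Anal. \textbf{120} (1994),
220--237.

\bibitem{Bou06}
J.-C. Bourin, \emph{Symmetric norms and reverse inequalities to Davis and Hansen--Pedersen characterizations of
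operator convexity}, Math. Inequal. Appl. \textbf{9} (2006), 33--42; arXiv:math/0511734.

\bibitem{Gar79}
L.~T. Gardner, \emph{An inequality characterizes the trace}, Canad. J. Math. \textbf{31} (1979), 1322--1328.

\bibitem{GR59}
W.~Greub and W.~Rheinboldt, \emph{On a generalization of an inequality of L.~V. Kantorovich}, Proc. Amer. Math.
Soc. \textbf{10} (1959), 407--415.

\bibitem{Hal69}
P.~R. Halmos, \emph{Two subspaces}, Trans. Amer. Math. Soc. \textbf{144} (1969), 381--389.

\bibitem{HW53}
A.~J. Hoffman and H.~W. Wielandt, \emph{The variation of the spectrum of a normal matrix}, Duke Math. J.
\textbf{20} (1953), 37--39.

\bibitem{Kan48}
L.~V. Kantorovich, \emph{Functional analysis and applied mathematics}, Uspekhi Mat. Nauk \textbf{3} (1948), no.~6,
89--185.

\bibitem{NS09}
M.~Nussbaum and A.~Szko{\l}a, \emph{The Chernoff lower bound for symmetric quantum hypothesis testing}, Ann.
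Statist. \textbf{37} (2009), 1040--1057.

\end{thebibliography}

\end{document}
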